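\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Homotopy types and order dimension]%
{Every $n$-complex is homotopy equivalent to a poset of dimension at most $2n$, and this is best possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a simplicial complex $K$ of dimension $n\geq 1$, we construct a poset of order dimension at most $2n$ whose order
complex is homotopy equivalent to $K$. We prove that no poset of smaller dimension will do when $K$ is a product of $n$
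figure eights. In particular, four is the least $d$ such that every group is the fundamental group of an intersection
of $d$ linear orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a poset. Its finite non-empty chains are the simplices of the \emph{order complex} $\Delta(P)$, and one
speaks of the homotopy type and the fundamental group of $P$ meaning those of $\Delta(P)$. The \emph{dimension}
$\dim P$, introduced by Dushnik and Miller \cite{DM}, is the least $d$ such that the order of $P$ is the intersection
of $d$ linear orders. Equivalently, it is the least $d$ such that $P$ embeds in a direct product of $d$ chains. This
number should not be confused with the dimension of the complex $\Delta(P)$; for instance, spheres of all dimensions
are order complexes of posets of dimension two. We refer to \cite{Tr2} for the dimension theory of posets and to
\cite{Bj} for their topology.

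Every simplicial complex is homeomorphic to the order complex of its face poset, and the dimension of face posets is
closely tied to topology. Schnyder \cite{Sc} proved that a graph is planar precisely when its face poset has dimension
at most three, and Ossona de Mendez \cite{OM} showed that a finite complex whose face poset has dimension $d$ embeds in
$\R^{d-1}$. Face posets of complete graphs already have unbounded dimension \cite{Sp}. For proper parts of finite
lattices there is a homological lower bound for the dimension, due to Reiner and Welker \cite{RW}.

Much less is known about the homotopy types of arbitrary posets of a given dimension. Chach\'olski, Levi and Meshulam
\cite[Theorem 3.4]{CLM} dealt with dimension two: a finite such poset is contractible or homotopy equivalent to a wedge
of spheres, so its fundamental group is free. They also realised every finite complex $K$, up to suspension, by a
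complex built from permutations, the number of permutations being the dimension of the face poset of $K$, and they
conjectured that more economical realisations exist \cite[Theorem 2.5 and the end of Section 2]{CLM}. This leads to an
extremal problem, for which we know of no earlier explicit formulation: how many linear orders are needed to obtain all
fundamental groups, or all $n$-dimensional homotopy types? Barycentric subdivision gives the upper bound $2n+2$ (see
Section \ref{sec:con}). For a lower bound the results on face posets and lattices are of no use, as the poset may now be
chosen freely within a homotopy type.

We solve this problem for every $n$. Write $\Theta$ for the figure eight, that is, the wedge of two circles, and give
tori their usual product cell structure with one vertex.

\begin{thm}\label{th1}
Let $n\geq 1$.
\begin{itemize}
\item[\rm (a)] For every simplicial complex $K$ of dimension at most $n$ there is a poset $P_K$ with
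$\Delta(P_K)\simeq K$ and $\dim P_K\leq 2n$. If $K$ is finite then so is $P_K$.
\item[\rm (b)] Let $Y$ be the product $\Theta^n$, or the $n$-skeleton of the $2n$-torus. If $P$ is a poset, and some
continuous map $Y\to\Delta(P)$ is injective on fundamental groups, then $\dim P\geq 2n$. In particular, this holds
whenever $\Delta(P)\simeq Y$.
\end{itemize}
\end{thm}

Every group is the fundamental group of a $2$-complex, and every homomorphism out of the fundamental group of a
connected $2$-complex is induced by a map. Hence the case $n=2$ gives the following, where $F_2$ is the free group of
rank two.

\begin{cor}\label{co2}
Every group is the fundamental group of a poset of dimension at most four, which can be chosen finite if the group is
finitely presented. The fundamental group of a poset of dimension at most three has no subgroup isomorphic to
$F_2\times F_2$ or to $\Z^4$.
\end{cor}

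Theorem \ref{th1} is an order-theoretic counterpart of two results on embeddings. A finite $n$-complex embeds in
$\R^{2n}$ up to homotopy, by a theorem of Stallings (see \cite{DRe}), while $F_2^n$ has no properly discontinuous action
on a contractible manifold of dimension less than $2n$, by Bestvina, Kapovich and Kleiner \cite{BKK}. From \cite{BKK} we
take the idea of applying a van Kampen type obstruction to a large product of tripods in a universal cover. The
difficulty here is that a poset of dimension $d$ provides only a map $\Delta(P)\to\R^d$, usually far from injective. It
is overcome by Lemma \ref{le8}, which uses the order to separate the local coincidences of this map from all the others.

\section{Preliminaries}

We use the standard facts that dimension does not increase on passing to a subposet, and that
$\dim(P\times Q)\leq\dim P+\dim Q$. For $d\geq 2$, the class of posets of dimension at most $d$ is closed under ordinal
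sums and disjoint unions. Indeed, linearly order the summands, and concatenate the $k$th linear orders of the summands
for each $k\leq d$; for a disjoint union, take the summands in the reverse order when $k=1$.

Order-preserving maps $\phi,\psi\colon P\to Q$ with $\phi(p)\leq\psi(p)$ for all $p\in P$ induce homotopic maps of order
complexes \cite[1.3]{Qu}. We write $Q_{\geq q}=\{x\in Q : x\geq q\}$, and similarly $Q_{\leq q}$. The two theorems we
need are Quillen's fibre lemma and a form of the Borsuk--Ulam theorem.

\begin{pro}[{\cite[Proposition 1.6]{Qu}}]\label{pr3}
Let $\psi\colon P\to Q$ be an order-preserving map. If $\Delta(\psi^{-1}(Q_{\geq q}))$ is contractible for every
$q\in Q$, then $\psi$ induces a homotopy equivalence $\Delta(P)\to\Delta(Q)$.
\end{pro}

\begin{pro}[{see \cite[Section 4]{De}}]\label{pr4}
Let $U\subseteq\R^m$ be a bounded open set with $0\in U=-U$, and let $d<m$. For every continuous map
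$F\colon\partial U\to\R^d$ there is a point $z\in\partial U$ with $F(z)=F(-z)$.
\end{pro}

\section{Construction of $P_K$}\label{sec:con}

Since disjoint unions preserve the bound $2n$, we may assume that $K$ is connected. A connected graph is homotopy
equivalent to a wedge of circles, and hence to the ordinal sum of a two-element antichain and another antichain. This
settles the case $n=1$, so from now on let $n\geq 2$.

Call a simplicial complex \emph{coloured} if its vertex set is partitioned into classes $V_0,\dots,V_n$ so that no
simplex has two vertices in the same class. The barycentric subdivision of $K$ is coloured by dimension. The map
$\sigma\mapsto(\sigma\cap V_0,\dots,\sigma\cap V_n)$ embeds the face poset of a coloured complex in a product of $n+1$
posets of dimension at most two, which explains the bound $2n+2$ mentioned above. To save two dimensions we shall place
the first two colours in a single factor. Write $I=V_0$ and $J=V_1$.

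An arbitrary group can be presented on a complete bipartite graph, with the surplus edges eliminated by $2$-cells; this
was done in the language of rectangular bands by Dolinka and Ru\v skuc \cite{DRu}. We need the following simple
topological form of that device.

\begin{lem}\label{le5}
The complex $K$ is homotopy equivalent to a coloured complex $L$ in which $\{i,j\}$ is an edge for all $i\in I$ and
$j\in J$. If $K$ is finite then $L$ can be taken finite.
\end{lem}

\begin{proof}
Start with the barycentric subdivision $K'$ of $K$. The graph $\Gamma$ spanned by $I\cup J$ is the subdivided
$1$-skeleton of $K$, and so is connected. For each non-adjacent pair $i\in I$, $j\in J$, choose a path $\gamma_{ij}$ from
$i$ to $j$ in $\Gamma$ without repeated vertices. Add the edge $\{i,j\}$, and attach a cone over the cycle
$\gamma_{ij}\cup\{i,j\}$, whose apex is a new vertex of colour $2$. The resulting complex $L$ is coloured. Each cone is a
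disc that meets the rest of $L$ exactly in the boundary arc $\gamma_{ij}$, so $L$ deformation retracts onto $K'$.
\end{proof}

Fix such a complex $L$. A simplex of $L$ will be called \emph{high} if it has a vertex outside $I\cup J$, and the set of
high simplices is denoted by $H$. We define
\[
P_K=I\cup J\cup H.
\]
Its strict order relations are exactly those in the following table, where $i\in I$, $j\in J$ and $\sigma,\tau\in H$.

\medskip

\begin{center}
\begin{tabular}{|c|c|}
\hline
\textbf{Relation} & \textbf{Condition}\\
\hline\hline
$i<j$ & always\\
\hline
$i<\tau$ & $i\in\tau$ or $\tau\cap J\neq\emptyset$\\
\hline
$j<\tau$ & $j\in\tau$\\
\hline
$\sigma<\tau$ & $\sigma\subsetneq\tau$\\
\hline
\end{tabular}
\end{center}

\medskip

\noindent This relation is transitive: if $i<j<\tau$ then $\tau$ meets $J$, and each condition on $\tau$ persists when
$\tau$ is enlarged. Clearly $P_K$ is finite if $L$ is.

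\section{Proof of Theorem \ref{th1}(a)}

We compute the homotopy type of $P_K$, and then bound its dimension.

\begin{lem}\label{le6}
$\Delta(P_K)\simeq K$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the poset of non-empty simplices of $L$, so that $\Delta(\mathcal F)$ is homeomorphic to $L$. Define
$\psi\colon\mathcal F\to P_K$ by
\[
\psi(\{i\})=i,\qquad \psi(\{j\})=\psi(\{i,j\})=j,\qquad \psi(\tau)=\tau\qquad(i\in I,\ j\in J,\ \tau\in H).
\]
The table shows that $\psi$ preserves order. For $q\in P_K$ put $\mathcal F_q=\psi^{-1}((P_K)_{\geq q})$. If $q\in H$
then $\mathcal F_q$ has the least element $q$. If $q=j\in J$ then $\mathcal F_q$ consists of all the simplices containing
$j$, and has the least element $\{j\}$.

If $q=i\in I$ then $\mathcal F_q$ consists of all the simplices that meet $\{i\}\cup J$. For such a simplex $\tau$ let
$r(\tau)=\tau\cap(\{i\}\cup J)$. The set $r(\tau)\cup\{i\}$ is either $\{i\}$ or of the form $\{i,j\}$, so it is a simplex
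by the choice of $L$. Thus we have four order-preserving self-maps of $\mathcal F_q$, related by
\[
\tau\ \supseteq\ r(\tau)\ \subseteq\ r(\tau)\cup\{i\}\ \supseteq\ \{i\},
\]
and the identity is homotopic to a constant. In all cases $\Delta(\mathcal F_q)$ is contractible, and Proposition
\ref{pr3} gives $\Delta(P_K)\simeq L\simeq K$.
\end{proof}

\begin{lem}\label{le7}
$\dim P_K\leq 2n$.
\end{lem}

\begin{proof}
Let $Q_1=\{0\}\cup I\cup J$ be the ordinal sum of the antichains $\{0\}$, $I$, $J$, taken in this order. For
$2\leq k\leq n$ let
\[
Q_k=\{\emptyset\}\cup\bigl\{\{v\}: v\in V_k\bigr\}\cup\bigl\{\{v,i\}: v\in V_k,\ i\in I\bigr\},
\]
ordered by inclusion. Each $Q_k$ $(1\leq k\leq n)$ is built from singletons by ordinal sums and disjoint unions, and so
has dimension at most two. It therefore suffices to embed $P_K$ in $Q_1\times\dots\times Q_n$.

For $x\in I\cup J$ put $e(x)=(x,\emptyset,\dots,\emptyset)$. For $\tau\in H$ put $e(\tau)=(e_1(\tau),\dots,e_n(\tau))$,
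where
\[
e_1(\tau)=\begin{cases} j & \text{if }\tau\cap J=\{j\},\\
i & \text{if }\tau\cap J=\emptyset,\ \tau\cap I=\{i\},\\
0 & \text{if }\tau\cap(I\cup J)=\emptyset,\end{cases}
\]
and, for $k\geq 2$,
\[
e_k(\tau)=\begin{cases}\tau\cap(V_k\cup I) & \text{if }\tau\cap V_k\neq\emptyset,\\
\emptyset & \text{otherwise}.\end{cases}
\]
We check that $p\leq q$ if and only if $e(p)\leq e(q)$. This is clear for $p,q\in I\cup J$. Let $x\in I\cup J$ and
$\tau\in H$. Then $e(x)\leq e(\tau)$ if and only if $x\leq e_1(\tau)$, and this is the condition for $x<\tau$ given in the
table. We never have $e(\tau)\leq e(x)$, because $e_k(\tau)\neq\emptyset$ for some $k\geq 2$.

Finally, let $\sigma,\tau\in H$. If $\sigma\subseteq\tau$ then $e(\sigma)\leq e(\tau)$ by inspection. Conversely, suppose
that $e(\sigma)\leq e(\tau)$. For every $k\geq 2$ such that $\sigma$ meets $V_k$ we have
$\sigma\cap(V_k\cup I)\subseteq\tau$. There is at least one such $k$, whence $\sigma\setminus J\subseteq\tau$. If
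$\sigma$ has a vertex $j\in J$, then $j=e_1(\sigma)\leq e_1(\tau)$; since $j$ is maximal in $Q_1$, it follows that
$j\in\tau$. Hence $\sigma\subseteq\tau$.
\end{proof}

Part (a) follows from Lemmas \ref{le6} and \ref{le7}.

\section{Proof of Theorem \ref{th1}(b)}\label{sec:low}

Let $P$ be a finite poset of dimension $d$ such that $X=\Delta(P)$ is connected. We identify $P$ with a subposet of
$\R^d$, ordered componentwise. Let $\pi\colon\wt X\to X$ be the universal cover, with the lifted triangulation. For
vertices $a,b$ of $\wt X$, write $a\preceq b$ if either $a=b$, or $a$ and $b$ are adjacent and $\pi(a)<\pi(b)$. Since
edges and triangles lift uniquely, $\preceq$ is a partial order, and for every vertex $a$ the map $\pi$ restricts to
bijections
\begin{equation}\label{eq1}
\{b: b\succeq a\}\to P_{\geq\pi(a)},\qquad \{b: b\preceq a\}\to P_{\leq\pi(a)}.
\end{equation}

The \emph{carrier} of a point $x\in\wt X$ is the smallest simplex containing $x$. Its vertices form a chain under
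$\preceq$, whose least and greatest elements we denote by $x^-$ and $x^+$. Let $f\colon\wt X\to\R^d$ be the map that
agrees with $\pi$ on vertices and is affine on every simplex. Then
\begin{equation}\label{eq2}
\pi(x^-)\leq f(x)\leq\pi(x^+)\qquad(x\in\wt X).
\end{equation}
Consider the set of coincidences of $f$ and the subset of those that are witnessed by the order of $\wt X$:
\[
C=\{(x,y)\in\wt X\times\wt X: f(x)=f(y)\},\qquad C_0=\{(x,y)\in C: x^-\preceq y^+\}.
\]

\begin{lem}\label{le8}
The set $C_0$ contains the diagonal, and is both open and closed in $C$.
\end{lem}

\begin{proof}
The first claim is obvious. Let $(x,y)\in C$. For all $(u,v)\in C$ sufficiently close to $(x,y)$, the carrier of $u$
contains that of $x$, and the carrier of $v$ contains that of $y$. Consequently
\[
u^-\preceq x^-,\qquad y^+\preceq v^+.
\]
It is enough to show that $x^-\preceq y^+$ if and only if $u^-\preceq v^+$. The direct implication is transitivity.

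Suppose that $u^-\preceq v^+$. From $f(x)=f(y)$ and \eqref{eq2} we obtain $\pi(x^-)\leq\pi(y^+)$ in $\R^d$, and hence in
$P$. Also $\pi(y^+)\leq\pi(v^+)$. So by \eqref{eq1} there are vertices $b,c$ with
\[
x^-\preceq b\preceq c,\qquad \pi(b)=\pi(y^+),\qquad \pi(c)=\pi(v^+).
\]
Both $c$ and $v^+$ lie above $u^-$, and they have the same projection; thus $c=v^+$ by \eqref{eq1}. Now both $b$ and
$y^+$ lie below $v^+$ and have the same projection, so that $b=y^+$. Therefore $x^-\preceq y^+$.
\end{proof}

This lemma yields a general lower bound, in which $P$ is again an arbitrary poset.

\begin{pro}\label{pr9}
Let $Y$ be a finite connected CW complex, and let $\rho$ be a metric on its universal cover $\wt Y$ that induces the
topology and is invariant under deck transformations. Suppose that there is a continuous map $h\colon\R^m\to\wt Y$ such
that
\begin{equation}\label{eq3}
\rho(h(z),h(-z))\to\infty\quad\text{as }|z|\to\infty.
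\end{equation}
If $P$ is a poset and $\phi\colon Y\to\Delta(P)$ is a continuous map that is injective on fundamental groups, then
$\dim P\geq m$.
\end{pro}

\begin{proof}
The image of $\phi$ is compact and connected, so it lies in the order complex of a finite connected subposet. As a map
into that complex, $\phi$ is still injective on fundamental groups. We may thus assume that $P$ is finite and connected,
and use the notation above.

The group $G=\pi_1(Y)$ acts freely and simplicially on $\wt X$ through $\phi_*$, and $\phi$ has an equivariant lift
$\wt\phi\colon\wt Y\to\wt X$. We first show that there is a constant $M$ such that, for $y_1,y_2\in\wt Y$,
\begin{equation}\label{eq4}
(\wt\phi(y_1),\wt\phi(y_2))\in C_0\quad\Longrightarrow\quad\rho(y_1,y_2)\leq M.
\end{equation}
Choose a compact set $D\subseteq\wt Y$ whose translates cover $\wt Y$, and a finite subcomplex $E$ of $\wt X$ containing
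$\wt\phi(D)$. Let $S$ be the set of all $g\in G$ such that some vertex of $E$ is equal or adjacent to a vertex of $gE$.
Since $\wt X$ is locally finite and the action is free, $S$ is finite. If $y_1\in g_1D$, $y_2\in g_2D$ and
$\wt\phi(y_1)^-\preceq\wt\phi(y_2)^+$, then $g_1^{-1}g_2\in S$. Hence \eqref{eq4} holds with $M$ the diameter of the
compact set $D\cup SD$.

By \eqref{eq3} there is a closed ball $B\subseteq\R^m$, centred at $0$ and of positive radius, such that
$\rho(h(z),h(-z))>M$ for all $z\in\partial B$. Put $\kappa=\wt\phi\circ h$ and
\begin{align*}
Z&=\{z\in B: (\kappa(z),\kappa(-z))\in C\},\\
Z_0&=\{z\in B: (\kappa(z),\kappa(-z))\in C_0\text{ and }(\kappa(-z),\kappa(z))\in C_0\}.
\end{align*}
The set $Z$ is compact. By Lemma \ref{le8}, $Z_0$ is open and closed in $Z$, and $0\in Z_0=-Z_0$. By \eqref{eq4}, $Z_0$
does not meet $\partial B$. So $Z_0$ and $(Z\setminus Z_0)\cup\partial B$ are disjoint non-empty compact sets; let
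$2\delta>0$ be the distance between them. The set
\[
U=\{z\in\R^m:\dist(z,Z_0)<\delta\}
\]
is bounded and open, and $0\in U=-U$. Every point of $\partial U$ is at distance exactly $\delta$ from $Z_0$, and
therefore belongs to $B\setminus Z$. This says that the continuous map $F=f\circ\kappa\colon\partial U\to\R^d$ satisfies
$F(z)\neq F(-z)$ for all $z\in\partial U$. By Proposition \ref{pr4}, $d\geq m$.
\end{proof}

It remains to supply the map $h$. Let $T$ be the infinite tripod, the union of three rays with a common origin, with its
path metric. Index the rays by the residues modulo $3$. Define $\alpha\colon\R^2\to T$ in polar coordinates as follows.
The point with radius $r$ and angle $2\pi k/3+t$, where $|t|\leq\pi/3$, is sent to the point of the $k$th ray at distance
$r(\pi/3-|t|)$ from the origin. The boundaries of the three sectors go to the origin, so $\alpha$ is well defined and
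continuous. The opposite point of $\R^2$ is sent to a different ray, at distance $r|t|$ from the origin. Thus
\begin{equation}\label{eq5}
\dist(\alpha(z),\alpha(-z))=\frac{\pi}{3}|z|\qquad(z\in\R^2).
\end{equation}

If $Y=\Theta^n$, then $\wt Y$ is a product of $n$ four-valent trees, which we equip with the $\ell^2$ product metric.
Each tree contains an isometric copy of $T$, and by \eqref{eq5} the map
\[
h=\alpha\times\dots\times\alpha\colon\R^{2n}\to T^n\subseteq\wt Y
\]
satisfies \eqref{eq3}.

Now let $Y$ be the $n$-skeleton of the $2n$-torus. For $n=1$ this is $\Theta$. For $n\geq 2$, the space $\wt Y$ is the
$n$-skeleton of the unit cubical grid in $\R^{2n}$, which we equip with the Euclidean metric. Realise $T$ as the union of
three coordinate half-axes in $\R^2$; this changes distances by a factor of at most $\sqrt2$. Then again
$T^n\subseteq\wt Y$, and the same map $h$ satisfies \eqref{eq3}.

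In both cases Proposition \ref{pr9} gives $\dim P\geq 2n$, and Theorem \ref{th1} is proved.

\section{An example, three remarks and a question}

Proposition \ref{pr9} is sharp in odd dimensions too. We show that, for $m\geq 1$ and $k\geq 0$, the least dimension of
a poset homotopy equivalent to $\Theta^m\times(S^1)^k$ is exactly $2m+k$.

For the lower bound, apply Proposition \ref{pr9} to the product of $m$ copies of $\alpha$ with the identity map of
$\R^k$. For the upper bound, consider the crown
\[
W=\{0,1\}^3\setminus\{(0,0,0),(1,1,1)\},
\]
whose order complex is a hexagon. We claim that
\begin{equation}\label{eq6}
\dim(W\times Q)\leq\dim Q+1\qquad\text{whenever }\dim Q\geq 2.
\end{equation}
(Savings of this kind in products of crowns go back to Trotter \cite{Tr1}.) Let $Q$ be a subposet of a product of
disjoint chains $L_0\times\dots\times L_{d-1}$, where $d=\dim Q$, and let $N$ be the chain consisting of $L_0$ followed by
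$L_1$. Define
\[
W\times Q\to N^3\times L_2\times\dots\times L_{d-1},\qquad
(w,q)\mapsto(q_{w_1},q_{w_2},q_{w_3},q_2,\dots,q_{d-1}).
\]
This map preserves order. If the image of $(w,q)$ lies below that of $(w',q')$, then $w\leq w'$. So some coordinate is
$0$ in both $w$ and $w'$, and some coordinate is $1$ in both. These give $q_0\leq q_0'$ and $q_1\leq q_1'$, whence
$q\leq q'$, and \eqref{eq6} follows. The order complex of a product of finite posets is homeomorphic to the product of
their order complexes. Starting from a product of $m$ two-dimensional models of $\Theta$, and applying \eqref{eq6} $k$
times, we obtain the required poset. In particular, $F_2\times\Z$ occurs as a fundamental group in dimension three.

\begin{rem}\label{re10}
There is a second obstruction, which also applies to simply connected spaces: \emph{if $P$ is a finite connected poset
of dimension $d$, then $X=\Delta(P)$ is covered by $d$ open sets, each null-homotopic in $X$}. In other words, its
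normalised Lusternik--Schnirelmann category is at most $d-1$.

To see this, regard $P$ as a subposet of $\R^d$, and define $x^-$, $x^+$ and $f$ as in Section \ref{sec:low}, but on $X$
itself. Let $p\colon\R^d\to\R^{d-1}$ forget the last coordinate, and put $g=p\circ f$. For $u\in g(X)$, among the elements
$b\in P$ with $p(b)\geq u$ choose one, $b_u$, whose last coordinate is largest. If $g(x)=u$ then
$p(x^-)\leq u\leq p(x^+)$, and it follows that $x^-\leq b_u$. Hence $g^{-1}(u)$ lies in the open set
$O_u=\{x: x^-\leq b_u\}$, which deformation retracts onto the cone $\Delta(P_{\leq b_u})$. By compactness, $u$ has an open
neighbourhood in $g(X)$ whose preimage lies in $O_u$. As $g(X)$ is compact and has covering dimension at most $d-1$,
these neighbourhoods have a refinement that covers $g(X)$ and consists of $d$ families of pairwise disjoint open sets.
The preimages of the unions of these families are the required sets.

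The cup-length bound for the category now shows that a finite poset homotopy equivalent to $\mathbb{C}P^k$, or to the
$k$-torus, has dimension at least $k+1$. For the torus this value is attained, by \eqref{eq6}.
\end{rem}

\begin{rem}\label{re11}
Regard permutations $\sigma_1,\dots,\sigma_d$ of a finite alphabet as words. The \emph{permutation complex}
$X(\sigma_1,\dots,\sigma_d)$ of \cite{CLM} is the order complex of the poset of their non-empty subsequences. Theorem
\ref{th1} makes the realisation theorem of \cite{CLM} more economical: \emph{for every finite complex $K$ of dimension
$n\geq 1$, the suspension $\Sigma^{4n-1}K$ is homotopy equivalent to a permutation complex generated by $2n$
permutations}.

We only have to run the proof of \cite[Theorem 2.5]{CLM} with $P_K$ in place of the face poset. Let $d=2n$, and write
$P_K$ as an intersection of $d$ linear orders. Form $\sigma_k$ by appending $2d$ new letters to the $k$th order, in a
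fixed sequence except that the letters in positions $2k-1$ and $2k$ are interchanged. The intersection of a non-empty
proper subfamily of the complexes $X(\sigma_k)$ is homeomorphic to a cone, and the intersection of all of them is
homeomorphic to the join $\Delta(P_K)*S^{d-1}$. By \cite[Lemma 2.3]{CLM}, the union of $d$ complexes whose proper
subfamilies have contractible intersections is homotopy equivalent to the $(d-1)$-fold suspension of their common
intersection. Here this is $\Sigma^{2d-1}K$.

In particular, four permutations produce every finite abelian group as a homology group. Some suspension is needed in
general, since Govc \cite{Go} has shown that permutation complexes have free fundamental groups.
\end{rem}

\begin{rem}\label{re12}
By Corollary \ref{co2}, being the fundamental group of a poset of dimension at most three is a Markov property of
finitely presented groups: the trivial group has it, and $F_2\times F_2$ embeds in no group that has it. Our construction
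of $P_K$ is effective. So by the Adian--Rabin theorem \cite{Ra}, no algorithm decides whether the fundamental group of a
given finite connected poset of dimension at most four also occurs in dimension at most three. Nor can one decide whether
such a poset is simply connected. For finite posets of dimension two the latter problem is decidable, as their
fundamental groups are free.
\end{rem}

Thus the fundamental groups of finite posets are free in dimension two, and are arbitrary finitely presented groups from
dimension four onwards. Those of dimension three form a class strictly in between, which we have not determined. Our
obstructions do not exclude finite groups, and we do not know the answer to the following.

\begin{que}
Can the fundamental group of a poset of dimension three have a non-trivial element of finite order? Is the fundamental
group of every finite connected poset of dimension three that of a compact $3$-manifold?
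\end{que}

\end{document}
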